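\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\p}[1]{{\mathbb P^{#1}}}
\newcommand{\calb}{{\mathcal B}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\calg}{{\mathcal G}}
\newcommand{\call}{{\mathcal L}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calv}{{\mathcal V}}
\newcommand{\mm}{{\mathfrak m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\Fitt}{Fitt}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Dimensions of moduli components of rank 2 sheaves on $\mathbb P^3$}
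\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the irreducible components of the moduli scheme $\calm(n)$ of semistable rank 2 sheaves on $\p3$ with Chern classes $(0,n,0)$ can be. The maximal dimension is $\frac{16}{25\sqrt5}n^{5/2}+O(n^2)$ when the generic sheaf has 1-dimensional singularities. It is asymptotic to $\frac14(\frac32)^{4/3}n^{8/3}$ when the singularities are 0-dimensional, and so is $\dim\calm(n)$. As an application, we show that the number of components of either kind tends to infinity within every range of sizes below these thresholds.
\end{abstract}

\maketitle

\section{Introduction}

Write $\calm(n)$ for the Gieseker--Maruyama moduli scheme of semistable rank 2 sheaves on $\p3_\CC$ with $c_1=c_3=0$ and $c_2=n$. For a torsion free sheaf $E$, put $Q_E:=E^{\vee\vee}/E$. Following \cite{JMT}, we say that $E$ has \emph{0-dimensional singularities} if $Q_E$ is nonzero of finite length, and \emph{1-dimensional singularities} if $Q_E$ is nonzero and pure of dimension one. An irreducible component of $\calm(n)$ is said to have the singularities of its generic sheaf.

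Ein \cite{Ein} proved that the number of components with locally free generic sheaf is unbounded. Jardim, Markushevich and Tikhomirov \cite{JMT} obtained the analogue for singular sheaves. If $\zeta_n$ and $\eta_n$ count the components with 0- and 1-dimensional singularities, they showed that $\limsup\zeta_n=\infty$ and $\lim\eta_n=\infty$. Their two series come from elementary transformations along reduced points and along smooth complete intersection curves. Later, Ivanov and Tikhomirov \cite{IT} and Ivanov \cite{Iv} constructed components with singularities of mixed dimension, and Lavrov \cite{La} found a non-reduced component. For $c_1=-1$ and $c_2=1$, the moduli scheme is identified with a relative Quot scheme of points in \cite{ABJR}.

All the components in the series of \cite{JMT} and \cite{Iv} have dimension $O(n^2)$. We show that both kinds of singularities occur on much larger components, and we find the exact thresholds. Let $d_i(n)$ be the largest dimension of a component of $\calm(n)$ with $i$-dimensional singularities, and set
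$$ \gamma_0:=\frac14\Big(\frac32\Big)^{4/3}=0.429\ldots,\qquad \gamma_1:=\frac{16}{25\sqrt5}=0.286\ldots $$
Theorems \ref{thm 1d} and \ref{thm 0d} below give
$$ d_1(n)=\gamma_1n^{5/2}+O(n^2),\qquad d_0(n)\sim\dim\calm(n)\sim\gamma_0n^{8/3}. $$
The upper bounds hold for all components, with no assumption on the reflexive hull or on the singular locus.

All smaller sizes occur as well. By Theorem \ref{thm ein}, the number of components with 0-dimensional singularities and dimension between $\alpha n^{8/3}$ and $\beta n^{8/3}$ tends to infinity whenever $0\le\alpha<\min(\beta,\gamma_0)$. The same holds for 1-dimensional singularities, with $n^{5/2}$ and $\gamma_1$. This contains both growth theorems of \cite{JMT}. We do not describe the generic sheaves of the new components beyond their singularity type, nor do we determine the growth rates of $\zeta_n$ and $\eta_n$.

The lower bounds adapt two known constructions: Iarrobino's Grassmannians of fat points \cite{Ia}, and thick multiple lines, as in \cite{NS}. The main work lies in the upper bounds. For points, the exponent $4/3$ goes back to Brian\c{c}on and Iarrobino \cite{BI}, and tangent spaces were bounded in \cite{RS} and \cite{MR}. The largest tangent space is four times too big for our purpose, so in Section \ref{sec points} we compare instead with the Hilbert scheme of a pair of planes. For curves, in Section \ref{sec curves}, we project $Q_E$ to a plane and bound the number of ways to lift it back. Section \ref{sec total} combines the two estimates.

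\medskip
\noindent{\bf Conventions.} The letter $C$ and the symbol $O(\cdot)$ stand for absolute constants, and $C_\varepsilon$ may depend on $\varepsilon$. We assume $n\ge2$. A set of sheaves \emph{depends on at most $N$ parameters} if, up to isomorphism, it is covered by countably many algebraic families with bases of dimension at most $N$. If such a set represents the general points of a component $W$ of $\calm(n)$, then $\dim W\le N$.

\section{Finite length quotients of torsion free sheaves}\label{sec points}

Call a sheaf $E$ on $\p3$ \emph{admissible of charge $n$} if it is torsion free and $\mu$-semistable of rank 2, has homological dimension at most 1, and satisfies $c_1=0$, $c_2=n$, $c_3\ge0$. The homological condition says that $Q_E$ has no nonzero subsheaf of finite length. By the Grauert--M\"ulich theorem \cite[Thm. 3.1.2]{HL}, such a sheaf is trivial on a general line. We will use the following standard fact, whose proof is Mumford's \cite[Lecture 14]{Mu}.

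\begin{lemma}\label{plane}
Let $G$ be a torsion free sheaf on $\p2$ which is locally free along a line $\ell$ and trivial on it. Then $h^1(G(-1))=c_2(G)$, and for $j\ge-1$ the sequence $h^1(G(j))$ decreases strictly until it reaches $0$, where it stays.
\end{lemma}

\begin{proof}
Restriction to $\ell$ gives $H^0(G(-1))=0$ and $H^2(G(j))=0$ for $j\ge-2$, so the first claim is Riemann--Roch. For $j\ge0$ the map $H^1(G(j-1))\to H^1(G(j))$ is onto. If it is bijective, then $H^0(G(j))\to H^0(G_\ell(j))$ is onto, and the same follows for all higher twists. Then $h^1$ is constant from $j-1$ on, hence zero.
\end{proof}

Let $S=\CC[x,y,z]$ and $\mm=(x,y,z)$. For a finitely generated module $G$ over $S$ or over its completion at $\mm$, let $q_l(G)$ be the dimension of the projective scheme of length $l$ quotients of $G$ supported at the origin. It depends only on $G/\mm^lG$. By semicontinuity of fibre dimension, $q_l$ does not decrease when a presentation matrix of $G$ is specialized. In particular, it does not decrease when $G$ is replaced by the graded module of a finite filtration by submodules. For $N$ of finite length, $\Sub(N)$ denotes the scheme of all submodules of $N$.

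\subsection{Modules on a pair of planes}

The next lemma is an instance of Nakajima's argument that central fibres of quiver varieties are Lagrangian; see \cite{N} for the facts used.

\begin{lemma}\label{two planes}
One has $q_l(S/(xy))\le l$.
\end{lemma}

\begin{proof}
Fix $r>l$. An $\mm$-primary ideal of colength $l$ containing $xy$ contains $xy-z^r$. It therefore defines an ideal $I$ of the invariant ring $\CC[u,v]^{\mu_r}=S/(xy-z^r)$, where $\mu_r\subset SL_2$ is diagonal. Now $I$ is the invariant part of $I\,\CC[u,v]$, which is a $\mu_r$-fixed point of a Hilbert scheme of points of $\CC^2$. The component $M$ of the fixed locus through this point is smooth and symplectic. Its dimension is $2v_0-\sum_{i\in\mathbb Z/r}(v_i-v_{i+1})^2$, where the $v_i$ are the multiplicities of the characters of $\mu_r$ in the quotient ring. Since $v_0=l$, we get $\dim M\le2l$.

Let $M_0$ be an irreducible component of the locus in $M$ of subschemes supported at the origin. It is projective, and it is preserved by the homotheties of $\CC^2$, which scale the symplectic form with weight 2. A connected group acts trivially on the holomorphic 2-forms of an equivariant projective resolution of $M_0$. Hence $M_0$ is isotropic and $\dim M_0\le l$. Taking invariants is a morphism, and the images of the countably many $M_0$ cover all the ideals $I$.
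\end{proof}

An \emph{$x$-block of size $u\times v$} is a quotient of two monomial ideals of $S/(x^u,y,z^v)$. A \emph{$y$-block} is defined in the same way from $S/(x,y^u,z^v)$. To a block we attach the vector
$$ \phi(u,v):=\tfrac{u}{\sqrt2}\,\mathbf 1_{[0,v/u]}\in L^2(0,\infty), $$
using two orthogonal copies of $L^2(0,\infty)$ for the two types. For blocks of the same type, $\langle\phi(u,v),\phi(u',v')\rangle=\frac12\min(uv',u'v)$. Thus any sequence of blocks of the same type satisfies
\begin{equation}\label{norm}
\Big\|\sum_\alpha\phi(u_\alpha,v_\alpha)\Big\|^2\le\min\Big\{\sum_{\alpha\le\beta}u_\alpha v_\beta,\ \ \frac12\sum_\alpha u_\alpha\sum_\beta v_\beta\Big\}.
\end{equation}
Since the minimum of two nonnegative numbers is subadditive in each of them, we also have
\begin{equation}\label{subadd}
\Big\|\sum\phi(u_\alpha,v'_\alpha+v''_\alpha)\Big\|\le\Big\|\sum\phi(u_\alpha,v'_\alpha)+\sum\phi(u_\alpha,v''_\alpha)\Big\|.
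\end{equation}

\begin{lemma}\label{blocks}
If $N$ is a finite direct sum of blocks of sizes $u_\alpha\times v_\alpha$, then
$$ \dim\Sub(N)\le\Big\|\sum\phi(u_\alpha,v_\alpha)\Big\|^2+2\sum u_\alpha v_\alpha. $$
\end{lemma}

\begin{proof}
Order the $x$-blocks by decreasing $v_\alpha/u_\alpha$. Translate their rectangles inside the set of monomials $x^az^c$ with $a\ge1$, placing them corner to corner in a descending chain which starts at $a=1$ and ends at $c=0$. Do the same with the $y$-blocks and the monomials $y^bz^c$ with $b\ge1$. No monomial of one rectangle divides a monomial of another. Hence $N$ is a subquotient of the quotient ring $R$ of $S/(xy)$ spanned by the divisors of the monomials in the rectangles.

By Lemma \ref{two planes}, $\dim\Sub(N)\le\dim_\CC R$. The ring $R$ contains at most $\sum u_\alpha v_\alpha$ powers of $z$. Each type contributes $\sum_{\alpha\le\beta}u_\alpha v_\beta$ further monomials. By our choice of order, this number equals $\|\sum\phi(u_\alpha,v_\alpha)\|^2+\frac12\sum u_\alpha v_\alpha$, with sums over that type.
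\end{proof}

\subsection{Staircases}

Let $I\subset S$ be a strongly stable monomial ideal of colength $l$. This means that the set $\Omega\subset\NN^3$ of monomials outside $I$ is closed under replacing a factor $x$ by $y$, or $y$ by $z$. Writing $h(a,b)$ for the number of monomials $x^ay^bz^c$ in $\Omega$, we have
\begin{equation}\label{borel}
h(a,b+1)\ge h(a+1,b),\qquad h(a,b)>h(a,b+1)\ \text{ if } h(a,b+1)>0.
\end{equation}
The \emph{$i$-th slice} of $\Omega$ is its subset $\min(a,b)=i$. It is described by the two nonincreasing \emph{profiles} $s\mapsto h(i+s,i)$ and $s\mapsto h(i,i+1+s)$ on $\NN$. Let $X_i$ and $Y_i$ be the cardinalities of their supports, let $A_i$ be the cardinality of the slice, and put
$$ Z_i:=h(i,i),\qquad \sigma_i:=\min\big\{A_i,\ \tfrac12(X_i+Y_i)Z_i\big\}^{1/2}. $$

\begin{lemma}\label{isoper}
One has $\sum_{i\ge0}\sigma_i\le(3l/4)^{2/3}+\sqrt l$.
\end{lemma}

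\begin{proof}
By (\ref{borel}),
\begin{align*}
\sum_{a\ge i}h(a,i)&\ge Z_{i+1}+X_{i+1}+\sum_{a\ge i+1}h(a,i+1),\\
\sum_{b>i}h(i,b)&\ge 2Z_{i+1}+\sum_{b>i+1}h(i+1,b).
\end{align*}
Also $Y_i\le Z_i$, so $4\sigma_i\le\sqrt{8(X_i+Z_i)Z_i}\le X_i+3Z_i$. Therefore $A_i-A_{i+1}\ge4\sigma_{i+1}$.

Put $T_i=\sum_{j\ge i}\sigma_j$. For $i\ge1$ we obtain $A_{i-1}\ge4T_i$ and $A_{i-1}\ge\sigma_i^2$. Consequently
$$ l=\sum_{i\ge1}A_{i-1}\ge2\sum_{i\ge1}(T_i-T_{i+1})\sqrt{T_i}\ge\tfrac43\,T_1^{3/2}. $$
It remains to add $\sigma_0\le\sqrt l$.
\end{proof}

We need the following estimate uniformly in $\nu$, because our sheaves become more singular as $n$ grows.

\begin{proposition}\label{local}
For all $\varepsilon>0$, $\nu\ge0$ and $l\ge1$,
$$ q_l\big(S^2\oplus(S/(x))^\nu\big)\le\frac{1+\varepsilon}4\,(3l)^{4/3}+C_\varepsilon(\nu+2)\,l\log^3(l+2). $$
\end{proposition}

\begin{proof}
Set $m=\nu+2$. The scheme in question is a projective subscheme of $\Quot^l(S^m)$. It is preserved by the torus scaling the summands, and by the Borel subgroup of $GL_3$ preserving $(x)$ and $(x,y)$. By Borel's fixed point theorem, each of its components contains a point $P=[I_1\oplus\dots\oplus I_m]$ with all $I_j$ strongly stable and $x\in I_j$ for $j>2$. So it suffices to bound $\dim_P\Quot^l(S^m)$. Let $\Omega_j$ be the set of monomials outside $I_j$, and $l_j=|\Omega_j|$. Fix $0<\theta<1$.

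\emph{Step 1: two nearby staircases.} Define a grid in $\NN$ by $g_0=0$ and $g_{i+1}=\max(g_i+1,\lfloor(1+\theta^3)g_i\rfloor)$. Let $a^-\le a\le a^+$ be the grid points closest to $a$, so that $a^+\le(1+\theta^3)a^-$. Rounding coordinatewise, put
$$ \Omega_j^-:=\{p\in\NN^3: p^+\in\Omega_j\}\ \subset\ \Omega_j\ \subset\ \Omega_j^+:=\{p\in\NN^3:p^-\in\Omega_j\}. $$
These are the complements of monomial ideals $\mathfrak b_j\supset I_j\supset\mathfrak a_j$. Rounding one coordinate changes the length of each row in that direction by a factor of at most $1+\theta^3$. Hence
\begin{equation}\label{thin}
|\Omega_j^+\setminus\Omega_j^-|\le C\theta^3l_j.
\end{equation}
The minimal generators of $\mathfrak a_j$ and the maximal elements of $\Omega_j^-$ have exponents which lie in the grid and are at most $2l$. So there are at most $g:=C_\theta\log^3(l+2)$ of each.

\emph{Step 2: cutting by few equations.} We work in the open set of submodules $K\subset S^m$ for which the elements $pe_j$, $p\in\Omega_j$, form a basis of $S^m/K$. The condition $K\supset\bigoplus\mathfrak a_j$ is given by at most $mgl$ equations.

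For a maximal element $q=x^ay^bz^c$ of $\Omega_j^-$, let $\lambda:S^m\to S^m/K\to\CC$ be the coordinate of $qe_j$. Require $\lambda$ to vanish on the products of the basis elements with $x^{a+1}$, $y^{b+1}$ and $z^{c+1}$, and on $pe_i$ for all $p\mid q$ and $i\ne j$. These are at most $3l+ml_j$ equations, and they hold at $P$. They force $\lambda$ to be the functional ``coefficient of $qe_j$'' on $S^m$. This functional then kills the submodule $K$, and hence so does the coefficient of $pe_j$ for every $p\mid q$. Doing this for all $j$ and $q$ gives $K\subset\bigoplus\mathfrak b_j$. By Krull's theorem,
\begin{equation}\label{krull}
\dim_P\Quot^l(S^m)\le\dim\Sub(N)+5mgl,\qquad N:=\bigoplus\mathfrak b_j/\mathfrak a_j.
\end{equation}

\emph{Step 3: cutting the profiles.} Let $f^-\le f\le f^+$ be corresponding profiles of one slice of $\Omega_j^-$, $\Omega_j$ and $\Omega_j^+$, and let $e=f^+-f^-$. Put $s_0=0$ and $s_{\alpha+1}=s_\alpha+\lfloor\theta s_\alpha\rfloor+1$. Choose an integer $t_\alpha\in[s_\alpha,s_{\alpha+1})$ at which $e$ is minimal. Then $t_0=0$ and $t_{\alpha+1}\le(1+\theta)s_{\alpha+1}$, whence
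$$ t_{\alpha+1}\le(1+\theta)^2(t_\alpha+1),\qquad t_{\alpha+1}\le4\theta^{-1}(s_{\alpha+1}-s_\alpha). $$
The region between $f^-$ and $f^+$ over $[t_\alpha,t_{\alpha+1})$ fits in a rectangle of width $u_\alpha=t_{\alpha+1}-t_\alpha$ and height $f^+(t_\alpha)-f^-(t_{\alpha+1})=v'_\alpha+v''_\alpha$, where
$$ v'_\alpha=f(t_\alpha)-f(t_{\alpha+1}),\qquad 0\le v''_\alpha\le e(t_\alpha)+e(t_{\alpha+1}). $$
We have $\sum v'_\alpha=f(0)$ and $\sum(t_\alpha+1)v'_\alpha\le\sum_sf(s)$. The bounds on $t_{\alpha+1}$ now give
\begin{equation}\label{cuts}
\begin{gathered}
\sum t_{\alpha+1}v'_\alpha\le(1+\theta)^2\sum_sf(s),\qquad \sum_{v'_\alpha>0}u_\alpha\le(1+\theta)^2|\supp f|,\\
\sum t_{\alpha+1}v''_\alpha\le2\sum t_{\alpha+1}e(t_\alpha)\le8\theta^{-1}\sum_se(s).
\end{gathered}
\end{equation}

Order the regions of $\Omega_j^+\setminus\Omega_j^-$ first by slice, then by profile, then by $\alpha$. Multiplication by a variable never leads to an earlier region. So $N$ has a filtration whose quotients are blocks of sizes $u_\alpha\times(v'_\alpha+v''_\alpha)$. They are $x$-blocks for the first profile and $y$-blocks for the second. By (\ref{thin}) and (\ref{cuts}), their total area is at most $Cl$.

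\emph{Step 4: the estimate.} By (\ref{norm}), (\ref{subadd}) and (\ref{cuts}), the vectors of the blocks in the $i$-th slice of the $j$-th summand have a sum of norm at most
$$ (1+\theta)\sigma_i+(8\theta^{-1}\Delta_i)^{1/2}, $$
where $\Delta_i$ is the cardinality of the $i$-th slice of $\Omega_j^+\setminus\Omega_j^-$. If $x^a\in\Omega_j$, then $\Omega_j$ contains all monomials of degree at most $a$. Thus $\Omega_j^+$ has at most $Cl_j^{1/3}$ nonempty slices. By Lemma \ref{isoper}, (\ref{thin}) and the Cauchy--Schwarz inequality, the $j$-th summand contributes a vector of norm at most $(1+C\theta)(3l_j/4)^{2/3}+C\sqrt{l_j}$. For $j>2$ only the slice $i=0$ occurs, and the norm is at most $C\sqrt{l_j}$. Lemma \ref{blocks} and concavity yield
$$ \dim\Sub(N)\le\Big((1+C\theta)\,2^{1/3}(3l/4)^{2/3}+C\sqrt{ml}\Big)^2+Cl. $$
We conclude by (\ref{krull}) and the inequality $(a+b)^2\le(1+\theta)a^2+(1+\theta^{-1})b^2$, taking $\theta$ small.
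\end{proof}

\begin{corollary}\label{stalk}
Let $E$ be admissible of charge $n$ and let $p\in\p3$. The length $l$ quotients of $E$ supported at $p$ form a scheme of dimension at most
$$ \frac{1+\varepsilon}4\,(3l)^{4/3}+C_\varepsilon\sqrt n\,l\log^3(l+2). $$
\end{corollary}

\begin{proof}
Take affine coordinates centred at $p$ such that $H=\{z=0\}$ is a general plane through $p$. The sheaf $E_H$ has homological dimension at most 1 and finitely many singular points, so it is torsion free. As $H$ contains a general line of $\p3$, Lemma \ref{plane} gives $c_2(E_H^{\vee\vee})\ge0$. Hence the completed stalk $G$ of $E_H$ at $p$ has colength at most $n$ in $R^2$, where $R=\CC[[x,y]]$.

It follows that $G$ contains $g_1R\oplus g_2R$ for some series $g_1,g_2$ of order at most $\sqrt{2n}$. For general $x,y$, the quotient $G'\subset R/(g_1)\oplus R/(g_2)$ is a free $\CC[[y]]$-module of rank $\nu\le2\sqrt{2n}$. So $G'$ is presented by a square matrix $x-\Theta(y)$.

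We now specialize three times. Substituting $tz$ for $z$ in a presentation of the stalk of $E$ and letting $t\to0$ gives $G[[z]]$. Passing to the graded module replaces $G$ by $R^2\oplus G'$. Finally, the family $x-t\Theta(y)$ replaces $G'$ by $(R/(x))^\nu$. For $t\ne0$ these families only rescale a coordinate, so Proposition \ref{local} applies.
\end{proof}

\section{Large components with 1-dimensional singularities}\label{sec curves}

Let $E$ be admissible of charge $n$. Write $F=E^{\vee\vee}$ and $Q=Q_E$, and let $d=n-c_2(F)\le n$ be the degree of $Q$. For an irreducible component $\Gamma$ of $\supp Q$, let $\kappa_\Gamma$ be the length of $Q_\ell=Q\otimes\calo_\ell$ for a general line $\ell$ meeting $\Gamma$. Put $\kappa(E):=\max\kappa_\Gamma$, with $\kappa(E)=0$ if $Q=0$.

The number $\kappa_\Gamma$ is the order of $\Fitt_0(Q)$ along $\Gamma$. Away from $\sing F$ this ideal equals $\Fitt_2(E)$, since both are the image of $\Lambda^2E\to\det E=\calo_{\p3}$. Thus $\kappa(E)$ is the largest order of $\Fitt_2(E)$ along a curve. In particular, it is upper semicontinuous in flat families of admissible sheaves.

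\begin{lemma}\label{budget}
With $\kappa=\kappa(E)$, the following hold.
\begin{itemize}
\item[(a)] $\kappa\le2\sqrt n$.
\item[(b)] $h^1(E(-2))+\frac12c_3(E)\le\min\big\{\frac12n(n+1),\ \frac12(n-\kappa^2/4)^2+Cn^{3/2}\big\}$.
\item[(c)] There is an integer $0\le b\le\sqrt{2n}$ such that, for every $\Gamma$ and a general line $\ell$ meeting $\Gamma$, the kernel of $F_\ell\to Q_\ell$ contains $\calo_\ell(-b)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be a general plane. Let $a\ge0$ be the first twist in which $E_H$ has a section, and $b\ge a$ the first twist in which its sections generate a subsheaf of rank 2. For $a\le j<b$, the restrictions of the sections of $E_H(j)$ to a general line $\ell$ lie in a line subbundle of $\calo_\ell(j)^2$. They therefore span a space of dimension at most $j+1$. Hence $h^0(E_H(b-1))\le\binom{b+1}2-\binom{a+1}2$. Since $\chi(E_H(b-1))=b(b+1)-n$, we get
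\begin{equation}\label{drop}
0\le h^1(E_H(b-1))\le n-\binom{a+1}2-\binom{b+1}2\le n-\frac{(a+b)^2}4.
\end{equation}

Two generically independent sections, of $E_H(a)$ and of $E_H(b)$, remain so on a general line $\ell\subset H$ through a point of $H\cap\Gamma$. They embed $\calo_\ell(-a)\oplus\calo_\ell(-b)$ in the kernel of $F_\ell\to Q_\ell$, which has degree $-\kappa_\Gamma$. So $\kappa\le a+b$, and (a) and (c) follow from (\ref{drop}).

By Riemann--Roch, $\chi(E(-2))=\frac12c_3(E)$, while $h^0(E(-2))=h^3(E(-2))=0$ by semistability. The left side of (b) thus equals $h^2(E(-2))$, which is at most $\sum_{j\ge-1}h^1(E_H(j))$. By Lemma \ref{plane}, the terms of this sum decrease strictly from $n$ to $0$. By (\ref{drop}), those after the first $b$ are at most $n-\kappa^2/4$. This proves (b).
\end{proof}

\begin{lemma}\label{hull}
One has $\ext^1(F,F)\le Cn^2$ and $\hom(F,Q)\le Cn^2$.
\end{lemma}

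\begin{proof}
Since $F$ is reflexive, $\Ext^2(F,E(j))=0$ for $j\gg0$. Restricting to a general plane, we obtain $\ext^2(F,E)\le\sum_{j\ge1}h^1(F_H^\vee\otimes E_H(j))$. This is at most $Cn^2$ by Lemma \ref{plane}, because $c_2(F_H^\vee\otimes E_H)\le4n$. Likewise, using Serre duality on $\p3$ and on $H$,
$$ \ext^1(F,F)=\ext^2(F,F(-4))\le\sum_{j\ge-3}h^1(F_H^\vee\otimes F_H(j))\le Cn^2. $$
It follows that $\ext^1(F,Q)\le\ext^1(F,F)+\ext^2(F,E)\le Cn^2$. Finally, $\Ext^3(F,Q)=0$, and $\chi(F,Q)=2\chi(Q)\le2h^1(E(-2))+4d\le Cn^2$.
\end{proof}

\subsection{Projection to a plane}

Assume $Q\ne0$. Let $\pi$ be the projection to $\p2$ from a general point $o$, and let $\calf:=\pi_*Q$. This is a pure sheaf of degree $d$. The components of $\supp Q$ map birationally onto distinct plane curves, which we denote by the same letters. At the generic point of $\Gamma$, the sheaf $\calf$ is a direct sum of $\kappa_\Gamma$ nonzero cyclic modules over a discrete valuation ring.

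\begin{lemma}\label{hom B}
Let $\Gamma\subset\p2$ be a component of $\supp\calf$, of degree $\delta$, and let $\calb$ be a torsion free $\calo_\Gamma$-module of rank $r$. If $\calf'$ is a quotient of $\calf$ with $k$ minimal generators at the generic point of $\Gamma$, then
$$ \hom(\calf',\calb)\le k\,h^0(\calb)+Cr\delta n. $$
\end{lemma}

\begin{proof}
Let $\widetilde\Gamma\to\Gamma$ be the normalization. Let $\widetilde\calf'$ and $\widetilde\calb$ be the pullbacks of $\calf'$ and $\calb$ modulo torsion, of ranks $k$ and $r$. For a line bundle $\call$, write $\deg_-\call=\max(0,-\deg\call)$. We claim that $\widetilde\calf'$ is filtered by line bundles $\call_1,\dots,\call_k$ with
\begin{equation}\label{neg}
\sum\deg_-\call_i\le C\delta n.
\end{equation}

Let $\rho:\Sigma\to\widetilde\Gamma$ be the pullback of the $\p1$-bundle $\mathrm{Bl}_o\p3\to\p2$, and let $\sigma$ be the section over $o$. A two-term locally free resolution of $F$ stays exact on $\Sigma$. So the pullback $F_\Sigma$ is torsion free, with $c_1=0$ and $c_2=\delta c_2(F)$. Put $\calv_i=\rho_*F_\Sigma(i\sigma)$. Lemma \ref{budget}(c), applied to a general fibre of $\rho$, shows that $\calv_{-b-1}=0$, that $R^1\rho_*F_\Sigma(b\sigma)$ is torsion, and that the natural map $\calv_b\to\widetilde\calf'$ is generically onto.

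By Riemann--Roch, $\calv_b$ has rank $2b+2$ and degree at least $-\delta(b(b+1)+n)$. On the other hand, $\calv_i/\calv_{i-1}\subset\calo_{\widetilde\Gamma}(-i)^2$, so $\calv_b$ is filtered by line bundles of degree at most $b\delta$. For this filtration, $\sum\deg_-\le\delta(3b(b+1)+n)$. Saturating its image in $\widetilde\calf'$ proves (\ref{neg}).

The conductor of $\Gamma$ contains the partial derivatives of its equation. Multiplying by a nonzero form of degree $\delta$ in the conductor, we get $h^0(\widetilde\calb(-\delta))\le h^0(\calb)$. Choose an effective divisor $D_i$ of degree $\deg_-\call_i+2\delta^2$. The degree of $\call_i\otimes\calo(-\delta)\otimes\calo(D_i)$ exceeds the genus, so this line bundle has a section. Therefore
$$ \hom(\call_i,\widetilde\calb)\le h^0\big(\widetilde\calb(-\delta)\otimes\calo(D_i)\big)\le h^0(\calb)+r\deg D_i. $$
Now sum over $i$, using $\Hom(\calf',\calb)\subset\Hom(\widetilde\calf',\widetilde\calb)$, (\ref{neg}) and $k\delta\le n$.
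\end{proof}

\begin{proposition}\label{higgs}
One has $\hom(\calf,\calf(1))\le\kappa(E)\,h^1(E(-2))+Cn^2$.
\end{proposition}

\begin{proof}
Let $\Gamma_s$ be the components of $\supp\calf$, with equations $g_s$ of degrees $\delta_s$. If $\calf(1)$ contains some $\calo_{\Gamma_s}(\delta_s)$, divide by the saturation of this subsheaf, and repeat with the quotient for as long as possible. This produces an exact sequence
$$ 0\to\calg^+\to\calf(1)\to\calg^-\to0 $$
in which $\calg^-$ is pure and contains no $\calo_{\Gamma_s}(\delta_s)$. The sheaf $\calg^+$ is filtered by torsion free sheaves of rank one on the curves $\Gamma_s$. These have $H^1=0$, so their $h^0$ add up to $h^0(\calg^+)\le h^0(Q(1))\le h^1(E(-2))+3d$. By Lemma \ref{hom B},
$$ \hom(\calf,\calg^+)\le\kappa(E)\,h^1(E(-2))+Cn^2. $$

It remains to show that $\hom(\calf,\calg^-)\le Cn^2$. For $j\ge1$, let $k_{s,j}$ be the number of cyclic summands of length at least $j$ of $\calf$ at the generic point of $\Gamma_s$. Then $\sum k_{s,j}\delta_s=d$. List the pairs with $k_{s,j}>0$ as $(s_1,j_1),(s_2,j_2),\dots$, in such a way that $k_i:=k_{s_i,j_i}$ is nonincreasing and $j$ increases for each fixed $s$. Put $w_i=g_{s_1}\cdots g_{s_i}$ and $w_0=1$. The chosen order ensures that
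\begin{equation}\label{order}
k_i\deg w_i\le d.
\end{equation}

The last $w_i$ annihilates $\calf$. So the kernels of the $w_i$ filter $\calg^-$, with quotients $\calb_i=\ker w_i/\ker w_{i-1}$. Multiplication by $w_{i-1}$ embeds $\calb_i(-\deg w_{i-1})$ in $\calg^-$. Hence $\calb_i$ is torsion free on $\Gamma_{s_i}$, of some rank $r_i$, and $H^0(\calb_i(-\deg w_i))=0$. It follows that $h^0(\calb_i)\le r_i\delta_{s_i}\deg w_i$.

If a morphism $\calf\to\calg^-$ has image in $\ker w_i$, then the induced map to $\calb_i$ factors through $\calf/\ker(w_{i-1}|_\calf)$. This quotient has $k_i$ minimal generators at the generic point of $\Gamma_{s_i}$. Lemma \ref{hom B} and (\ref{order}) give
$$ \hom(\calf,\calg^-)\le\sum_ir_i\delta_{s_i}(k_i\deg w_i+Cn)\le d(d+Cn). \qedhere $$
\end{proof}

\begin{proposition}\label{params}
The admissible sheaves $E$ of charge $n$ with $\kappa(E)\,h^1(E(-2))\le M$ depend on at most $M+Cn^2$ parameters. In particular, all admissible sheaves of charge $n$ depend on at most $\gamma_1n^{5/2}+Cn^2$ parameters.
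\end{proposition}

\begin{proof}
By Lemma \ref{hull}, the hulls $F$ depend on at most $Cn^2$ parameters, so we may assume $Q\ne0$. Choose coordinates $(x:y:z:w)$ such that $o=(1:0:0:0)$ is general and the line $z=w=0$ misses $\supp Q$. They can be taken with rational coefficients, so countably many choices suffice for all $E$.

The direct image of $Q$ under $(z:w)$ is a vector bundle $V$ of rank $d$ on $\p1$, and there are countably many such bundles. The sheaf $\calf$ is given by an element $y\in\Hom(V,V(1))$. The sheaf $Q$ is then given by an element $x\in\Hom(\calf,\calf(1))$, and $E$ by an epimorphism $\varphi\in\Hom(F,Q)$. The group $\Aut V$ acts on the triples $(y,x,\varphi)$ without changing $E$, and the action is free since $\varphi$ is onto. Moreover $\hom(V,V(1))-\dim\Aut V\le d^2$. The first claim now follows from Proposition \ref{higgs} and Lemma \ref{hull}.

For the second, write $\kappa(E)=2\tau\sqrt n$. By Lemma \ref{budget}, we have $0\le\tau\le1$ and $\kappa(E)\,h^1(E(-2))\le\tau(1-\tau^2)^2n^{5/2}+Cn^2$. The maximum of $\tau(1-\tau^2)^2$ on $[0,1]$ is $\gamma_1$, attained at $\tau=1/\sqrt5$.
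\end{proof}

\subsection{Sheaves singular along a thick line}

For $m\ge1$, let $Y$ be the disjoint union of a line and a smooth plane curve of degree $m$. The sheaf $\omega_Y(2)$ has a section with finitely many zeros. By the Serre correspondence \cite[Thm. 4.1]{H}, such a section defines an extension
\begin{equation}\label{serre}
0\to\calo_{\p3}(-1)\to F_m\to I_Y(1)\to0
\end{equation}
with $F_m$ reflexive. Its Chern classes are $(0,m,m^2-m)$. It is $\mu$-stable, because $Y$ lies in no plane.

Let $j\ge1$ be such that $m:=n-j(j+1)-1\ge1$. Choose a line $L$ which misses $\sing F_m$ and on which $F_m$ is trivial. Set $e=1+\binom m2+2\sum_{i=1}^ji^2$. For an epimorphism $\psi:\calo_L(-j)^{2j+2}\to\calo_L(e)$, define
$$ E_\psi:=\ker\Big(I_L^jF_m\to I_L^jF_m/I_L^{j+1}F_m\simeq\calo_L(-j)^{2j+2}\xrightarrow{\ \psi\ }\calo_L(e)\Big). $$
The quotient $Q=F_m/E_\psi$ is filtered by $\calo_L(e)$ and the bundles $\calo_L(-i)^{2i+2}$ for $0\le i<j$. So it is pure of degree $j(j+1)+1$, with $\chi(Q(-2))=\binom m2$. Thus $E_\psi$ is admissible and $\mu$-stable, and $[E_\psi]\in\calm(n)$.

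\begin{theorem}\label{thm 1d}
Every irreducible component of $\calm(n)$ containing the family $\{[E_\psi]\}$ has dimension
$$ j(n-j^2)^2+O(n^2). $$
It has 1-dimensional singularities as soon as $j(n-j^2)^2>Cn^2$. Furthermore,
$$ d_1(n)=\frac{16}{25\sqrt5}\,n^{5/2}+O(n^2). $$
\end{theorem}

\begin{proof}
Since $F_m=E_\psi^{\vee\vee}$ is simple, the point $[E_\psi]$ determines $\psi$ up to a scalar. So the family is irreducible of dimension
$$ (2j+2)(e+j+1)-1=j(n-j^2)^2+O(n^2). $$
Let $W$ be a component containing it. The inclusions $I_L^{j+1}F_m\subset E_\psi\subset I_L^jF_m$ give $2j\le\kappa(E_\psi)\le2j+2$. By Lemma \ref{budget}(b),
$$ \kappa(E_\psi)\,h^1(E_\psi(-2))\le j(n-j^2)^2+Cn^2. $$
Admissibility is an open condition, and both factors on the left are upper semicontinuous. So Proposition \ref{params} gives the matching upper bound for $\dim W$.

The generic sheaf of $W$ is admissible, hence it is reflexive or has 1-dimensional singularities. In the first case $\dim W\le Cn^2$ by Lemma \ref{hull}. Finally, the choice $j=\lfloor\sqrt{n/5}\rfloor$ gives the lower bound for $d_1(n)$, and Proposition \ref{params} gives the upper bound.
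\end{proof}

\section{Large components with 0-dimensional singularities}\label{sec total}

Now let $E$ be any semistable sheaf with $[E]\in\calm(n)$. Let $T$ be the largest finite length subsheaf of $Q_E$, and let $E'\subset E^{\vee\vee}$ be its preimage. Write $l_p$ for the length of $T$ at $p$, and put
$$ l=\sum_pl_p,\qquad \lambda(E):=\frac14\sum_p(3l_p)^{4/3}. $$
The sheaf $E'$ is admissible of charge $n$, with $c_3(E')=2l$. So Lemma \ref{budget}(b) gives
\begin{equation}\label{lambda}
l\le\tfrac12n(n+1),\qquad \lambda(E)\le\tfrac14(3l)^{4/3}\le\gamma_0(n+1)^{8/3}.
\end{equation}
The number $l_p$ is also the length at $p$ of ${\mathcal E}xt^2(E,\calo_{\p3})$. This sheaf commutes with base change in flat families, since torsion free sheaves on $\p3$ have homological dimension at most 2. As $t^{4/3}$ is superadditive, $\lambda$ is upper semicontinuous.

\begin{proposition}\label{params 0}
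The semistable sheaves $E$ with $[E]\in\calm(n)$ and $\lambda(E)\le M$ depend on at most $(1+\varepsilon)M+C_\varepsilon n^{5/2}\log^3n$ parameters.
\end{proposition}

\begin{proof}
By Proposition \ref{params}, the sheaves $E'$ depend on at most $Cn^{5/2}$ parameters. The support of $T$ depends on at most $3l$ more. Given these, $E$ is determined by a length $l_p$ quotient of $E'$ at each point $p$ of the support. Now sum the bounds of Corollary \ref{stalk} and use (\ref{lambda}).
\end{proof}

\begin{theorem}\label{thm 0d}
For every $0<\gamma\le\gamma_0$ and all large $n$, the scheme $\calm(n)$ has an irreducible component with 0-dimensional singularities of dimension $(\gamma+o(1))n^{8/3}$. Furthermore,
$$ d_0(n)\sim\dim\calm(n)\sim\frac14\Big(\frac32\Big)^{4/3}n^{8/3}. $$
\end{theorem}

\begin{proof}
Proposition \ref{params 0} and (\ref{lambda}) give $\dim\calm(n)\le(\gamma_0+o(1))n^{8/3}$, so it is enough to prove the first claim.

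Let $F=F_n$ be as in (\ref{serre}), and let $p\notin\sing F$. Take the largest $j$ for which $l_0:=2\binom{j+2}3+\binom{j+2}2$ satisfies both $l_0\le\binom n2$ and $\frac14(3l_0)^{4/3}\le\gamma n^{8/3}$. Then
$$ \tfrac14j^4\sim\tfrac14(3l_0)^{4/3}\sim\gamma n^{8/3}. $$
Each subspace of half the dimension in $\mm_p^jF/\mm_p^{j+1}F$ defines a subsheaf of $F$ of colength $l_0$. Intersect it with the kernels of fixed epimorphisms from $F$ to the structure sheaves of $\binom n2-l_0$ further distinct points. The resulting sheaves $E$ are $\mu$-stable with Chern classes $(0,n,0)$. They are pairwise non-isomorphic, since $F$ is simple. Hence they form an irreducible family in $\calm(n)$ of dimension $\binom{j+2}2^2\sim\gamma n^{8/3}$.

Let $W$ be a component containing this family. Since $\lambda(E)=\frac14(3l_0)^{4/3}+O(n^2)$, semicontinuity and Proposition \ref{params 0} give $\dim W\sim\gamma n^{8/3}$. The generic sheaf of $W$ has finitely many singular points, because $E$ does. By Lemma \ref{hull}, it is not reflexive when $n$ is large. So it has 0-dimensional singularities.
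\end{proof}

\section{An Ein type result for components of prescribed size}

For $0\le\alpha<\beta$, let $\zeta_n(\alpha,\beta)$ be the number of components $W$ of $\calm(n)$ with 0-dimensional singularities and $\alpha<n^{-8/3}\dim W<\beta$. Let $\eta_n(\alpha,\beta)$ be the number of those with 1-dimensional singularities and $\alpha<n^{-5/2}\dim W<\beta$.

\begin{theorem}\label{thm ein}
Let $0\le\alpha<\beta$.
\begin{itemize}
\item[(i)] If $\alpha<\gamma_0$, then $\lim_{n\to\infty}\zeta_n(\alpha,\beta)=\infty$. If $\alpha>\gamma_0$, then $\zeta_n(\alpha,\beta)=0$ for large $n$.
\item[(ii)] If $\alpha<\gamma_1$, then $\lim_{n\to\infty}\eta_n(\alpha,\beta)=\infty$. If $\alpha>\gamma_1$, then $\eta_n(\alpha,\beta)=0$ for large $n$.
\end{itemize}
\end{theorem}

\begin{proof}
The vanishing statements are the upper bounds of Theorems \ref{thm 1d} and \ref{thm 0d}.

Given $N$, choose $N$ distinct numbers $\gamma$ strictly between $\alpha$ and $\min(\beta,\gamma_0)$. For large $n$, Theorem \ref{thm 0d} provides $N$ components of different dimensions, all counted by $\zeta_n(\alpha,\beta)$. This proves (i).

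For (ii), choose $N$ numbers $\tau\in(0,1/\sqrt5)$ for which the values $\tau(1-\tau^2)^2$ are distinct and lie in $(\alpha,\beta)$. Then apply Theorem \ref{thm 1d} with $j=\lfloor\tau\sqrt n\rfloor$.
\end{proof}

\end{document}
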